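\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\title{\textbf{How large must the field of an optimal\\ insertion-deletion code be?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A linear code of length $n$ and dimension $k$ corrects at most $n-2k+1$ insertions and deletions. Reed-Solomon codes attain this half-Singleton bound over fields of size $n^{O(k)}$, and for $k=2$ the least possible field size is $\Theta(n^3)$. For every fixed $k>2$, however, the known lower bound is less than cubic in $n$. This left open whether one polynomial field size suffices in all fixed dimensions.

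\smallskip
We show that it does not. A Reed-Solomon code of length $n\ge k^3$ that attains the bound needs a field of size $n^{\Omega((k/\log k)^{1/3})}$. More generally, in the range $k=o(\sqrt n)$, such codes exist over fields of polynomial size if and only if $k$ is bounded. We also treat the channel that permutes the symbols before deleting them. There we prove a lower bound of $(n/k)^{\Omega(k)}$ for all linear codes with $n\ge 6k$, which determines the least field size as $n^{\Theta(k)}$ for $k\le n^{1-\Omega(1)}$.
\end{abstract}

\section{Introduction}

Insertions and deletions (insdels) arise whenever a receiver loses track of the positions of the symbols it reads, as happens in DNA-based storage. Codes for these errors go back to Levenshtein~\cite{Lev66}. A code of length $n$ corrects $t$ insdels exactly when no two distinct codewords have a common subsequence of length $n-t$.

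Linearity is expensive in this model. A linear code that corrects even one deletion has rate at most $1/2$~\cite{AFC07}. More generally, the \emph{half-Singleton bound} of Cheng, Guruswami, Haeupler and Li~\cite{CGHL21} says that a linear code of dimension $k\ge2$ correcting $t$ insdels satisfies
\begin{equation}\label{eq:half}
t\le n-2k+1 .
\end{equation}
We call a code \emph{optimal} if it corrects $n-2k+1$ insdels. The subject of this paper is the size of the field that optimality requires.

Con, Shpilka and Tamo~\cite{CST23} proved that optimal Reed-Solomon (RS) codes exist over fields of size $O_k(n^{4k-2})$. They also proved that an optimal RS code over $\F_q$ has
\begin{equation}\label{eq:cst}
q=\Omega_k\bigl(n^{(2k-1)/(k-1)}\bigr).
\end{equation}
For $k=2$ they later matched \eqref{eq:cst} with a construction over a field of size $O(n^3)$~\cite{CST24}. As $k$ grows the two bounds move in opposite directions: the exponent of the upper bound tends to infinity, while that of the lower bound \emph{decreases} to $2$.

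Subsequent work has shown that small fields suffice if one gives up $\varepsilon n$ errors. Random RS codes then work over fields of linear size~\cite{CGLZ24}, and algebraic geometry codes over fields of constant size~\cite{VHT26}. Lower bounds on the field size head the list of open problems in~\cite{CGLZ24}. To our knowledge, it has remained possible that optimal RS codes of every fixed dimension exist over fields of size $O_k(n^3)$.

A similar gap occurs for a stronger adversary, who permutes the codeword before making the insdels. Con~\cite{Con25} introduced this model in order to build fully anonymous secret sharing schemes, and showed that RS codes over fields of size $n^{O(k)}$ still correct $n-2k+1$ errors. Zhang, Sun, Zhang and Ge~\cite{ZSZG26} reduced the field to polynomial size at the cost of $\varepsilon n$ errors. Their lower bound, for codes of positive rate, is a superlinear polynomial in $n$.

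\medskip\noindent\textbf{Our Results.}
Our main theorem shows that the exponent of $n$ must tend to infinity with the dimension.

\begin{theorem}[Field size of optimal RS codes]\label{thm:intro-rs}
There is an absolute constant $c_0>0$ with the following property. If an $[n,k]_q$ RS code corrects $n-2k+1$ insdels, and $\kappa=\min\{k,\,n/k^2\}$ is at least $2$, then
\[
q\ge n^{c_0(\kappa/\log\kappa)^{1/3}} .
\]
\end{theorem}

For fixed $k$ and $n\ge k^3$ we have $\kappa=k$, so the least field size lies between $n^{\Omega((k/\log k)^{1/3})}$ and $n^{O(k)}$. Together with the existence result of~\cite{CST23}, the theorem shows that for $k=o(\sqrt n)$, optimal RS codes exist over fields of size $n^{O(1)}$ if and only if $k=O(1)$. For $k=n^{\beta}$ with $0<\beta<1/2$, the field must have size $\exp(n^{\Omega(1)})$.

When permutations are allowed, we obtain the right order of the exponent, and for all linear codes.

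\begin{theorem}[Field size in the presence of permutations]\label{thm:intro-perm}
Let $k\ge2$ and $n\ge6k$. If an $[n,k]_q$ linear code can be decoded after an arbitrary permutation followed by $n-2k+1$ deletions, then
\[
q\ge\binom{n-k+2}{\lfloor k/2\rfloor}^{1/2}\ge (n/k)^{\lfloor k/2\rfloor/2}.
\]
\end{theorem}

In view of~\cite{Con25}, the least field size in this model is $n^{\Theta(k)}$ for $k\le n^{1-\Omega(1)}$. At any constant rate up to $1/6$, exponentially large fields are necessary.

Both proofs resemble in outline the argument that Guruswami, Xing and Yuan~\cite{GXY18} used to bound the length of optimal locally repairable codes. They subtract parity-check columns within a recovery group so that the local checks cancel. What remains is a family of short vectors that inherits linear independence from the code, and the Hamming bound limits its size. In our setting the constraints are the equations that match symbols of two codewords. We combine these equations so that one codeword cancels, which leaves a small number of checks on the difference of the two. With permutations, the Hamming count applied to these checks already gives Theorem~\ref{thm:intro-perm}. Without permutations we use a covering counterpart of the Hamming bound, and we need a hashing argument to reach the covered set.

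Some other ingredients are borrowed. Working with the difference of two codewords underlies the proof of \eqref{eq:half}. Second-moment arguments with a random linear functional were used for field size lower bounds by Gopi, Guruswami and Yekhanin~\cite{GGY20}. The pigeonhole step in Theorem~\ref{thm:intro-perm} is akin to those used for higher order MDS codes and list decoding in~\cite{BDG24,AGL24}.

Theorem~\ref{thm:intro-rs} does not determine the exponent, which may well be linear in $k$. It is also specific to RS codes, and it gives nothing once $k$ is of order $\sqrt n$. We do not resolve these points here.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and proves two standard lemmas. Section~\ref{sec:rs} contains the lower bound for RS codes. Section~\ref{sec:perm}, which can be read independently, deals with permutations.

\section{Preliminaries}\label{sec:prelim}

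We write $[n]=\{1,\dots,n\}$, and logarithms are to base $2$. The space of polynomials in $\F_q[z]$ of degree less than $d$ is denoted by $\cP_d$. For $S\subseteq\F_q$ we put $Z_S=\prod_{a\in S}(z-a)$. If $A$ is a matrix, $A_{I,J}$ is its submatrix with rows $I$ and columns $J$.

\begin{defn}{\rm
Let $\alpha_1,\dots,\alpha_n\in\F_q$ be distinct. The $[n,k]_q$ RS code with these evaluation points is $\{(f(\alpha_1),\dots,f(\alpha_n)):f\in\cP_k\}$. It is \emph{optimal} if no two distinct codewords have a common subsequence of length $2k-1$.
}\end{defn}

We identify position $i$ with the point $\alpha_i$, and order the evaluation points by their positions. Note that $q\ge n$.

Our first lemma is a form of the usual pigeonhole argument for finding a regular subtree of a tree. A nonempty set of words of length $N$ is \emph{regular with degrees $d_1,\dots,d_N$} if, for each $l$, every prefix of length $l-1$ of a word in the set extends to exactly $d_l$ such prefixes of length $l$.

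\begin{lemma}\label{lem:regular}
Every nonempty set $\cA\subseteq\F_q^N$ has a regular subset whose degrees satisfy $|\cA|\le\prod_{l=1}^N 2d_l^2$.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Let $\cA_d$ be the set of words of length $N-1$ that have at least $d$ extensions in $\cA$. Then $\sum_{d\ge1}|\cA_d|=|\cA|$. Since $\sum_{d\ge1}1/(2d^2)<1$, some $d$ satisfies $|\cA_d|\ge|\cA|/(2d^2)$. Apply the induction hypothesis to $\cA_d$, and keep exactly $d_N=d$ extensions of each word in the resulting regular set.
\end{proof}

The second lemma is the leftover hash lemma~\cite{ILL89} for block sources~\cite{CG88,Zuc96}, in the special case that we need.

\begin{lemma}\label{lem:hash}
Let $a_1,\dots,a_m$ be random vectors in $\F_q^c$. Suppose that, conditioned on any value of $a_1,\dots,a_{i-1}$, the vector $a_i$ is uniform on a set of size at least $q^2$. Let $\lambda\in\F_q^c$ be uniform and independent of the $a_i$. Then
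$(\lambda,\langle a_1,\lambda\rangle,\dots,\langle a_m,\lambda\rangle)$
is within statistical distance $m/(2\sqrt q)$ of the uniform distribution on $\F_q^c\times\F_q^m$.
\end{lemma}

\begin{proof}
Fix $a_1,\dots,a_{i-1}$, and let $\mu_\lambda$ be the conditional distribution of $\langle a_i,\lambda\rangle$ for a given $\lambda$. Two distinct vectors have the same inner product with $\lambda$ with probability $1/q$. Hence $\mathbb E_\lambda\sum_y\mu_\lambda(y)^2\le q^{-2}+q^{-1}$. By Cauchy-Schwarz, the expected statistical distance of $\mu_\lambda$ from uniform is at most
\[
\frac12\Bigl(q\,\mathbb E_\lambda\sum_y\mu_\lambda(y)^2-1\Bigr)^{1/2}\le\frac1{2\sqrt q}.
\]
So replacing $\langle a_i,\lambda\rangle$ by an independent uniform symbol changes its joint distribution with $(\lambda,a_1,\dots,a_{i-1})$ by at most $1/(2\sqrt q)$. Make these replacements for $i=m,m-1,\dots,1$ in turn.
\end{proof}

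\section{A Lower Bound for Reed-Solomon Codes}\label{sec:rs}

Given an RS code over a small field, we will find polynomials $f$ and $f-u$, with $u\neq0$, whose codewords have a common subsequence of length $2k-1$. For a suitable integer $c$, the subsequence will consist of $k-1+c$ matches between different positions and $k-c$ roots of $u$. We first eliminate $f$, which reduces the matches to $c$ linear checks on $u$. We then choose the roots so that the checks hold.

\subsection{Eliminating one of the two codewords}\label{sec:elim}

Fix an $[n,k]_q$ RS code and integers $L\ge1$ and $M\ge2$. Put
\[
N=LM,\qquad s=k-N-M,\qquad b=\lfloor n/(4k)\rfloor,
\]
and assume that
\begin{equation}\label{eq:room}
s\ge1\qquad\text{and}\qquad b\ge(N+1)k .
\end{equation}
Cut the first $4kb$ evaluation points into consecutive blocks $B_1,\dots,B_{4k}$ of size $b$. The first $2(k-1+L)$ blocks will supply the matched pairs, and we call the others \emph{root blocks}. Since $2L+M\le N+M<k$, there are at least $k+M$ root blocks.

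\begin{lemma}\label{lem:elim}
Assume \eqref{eq:room}. There are linear functionals $\phi_1,\dots,\phi_L$ on $\cP_k$, and a set $S_0$ with one point in each of the first $s$ root blocks, such that the following hold.
\begin{itemize}
\item[\rm(i)] Let $J\subseteq[L]$. If a nonzero $u\in\cP_k$ has $k-|J|$ distinct roots in the root blocks and $\phi_e(u)=0$ for all $e\in J$, then the code is not optimal.
\item[\rm(ii)] If $F\in\cP_N$ and $\phi_e(Z_{S_0}Fg)=0$ for all $e\in[L]$ and all $g\in\cP_M$, then $F=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We will choose $x_t\in B_{2t-1}$ and $y_t\in B_{2t}$ for $t\in[k-1+L]$, together with $S_0=\{v_1,\dots,v_s\}$. Let
\[
D=\det\bigl(x_t^j-y_t^j\bigr)_{t,j\in[k-1]} .
\]
Define $\phi_e(u)$ to be the determinant of the $k\times k$ matrix with rows
\[
\bigl(x_t-y_t,\ x_t^2-y_t^2,\ \dots,\ x_t^{k-1}-y_t^{k-1},\ u(y_t)\bigr),\qquad t=1,\dots,k-1,\ k-1+e .
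\]
Suppose that $D\ne0$. Then for each $u\in\cP_k$ there is a unique $f\in\cP_k$ with $f(0)=0$ and
\begin{equation}\label{eq:match}
f(x_t)-f(y_t)+u(y_t)=0
\end{equation}
for all $t\in[k-1]$. Adding to the last column the combination of the other columns given by the coefficients of $f$, we find that
\begin{equation}\label{eq:phi}
\phi_e(u)=D\cdot\bigl(f(x_t)-f(y_t)+u(y_t)\bigr)\qquad\text{for }t=k-1+e .
\end{equation}

Now let $u$ be as in (i). By \eqref{eq:phi}, equation \eqref{eq:match} holds for $k-1+|J|$ values of $t$, and it says that $f(x_t)=(f-u)(y_t)$. Both the $x_t$ and the $y_t$ occur in increasing order, and they precede the root blocks. The polynomials $f$ and $f-u$ also agree at $k-|J|$ points of the root blocks. Their codewords are distinct and have a common subsequence of length $2k-1$. Thus (i) holds whenever $D\ne0$.

Property (ii) holds whenever the $N\times N$ determinant
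\[
\Delta=\det\bigl(\phi_e(Z_{S_0}z^{i+j})\bigr)
\]
is nonzero, where the rows are indexed by the pairs $(e,i)$ with $e\in[L]$ and $0\le i<M$, and the columns by $0\le j<N$. Regard $D\Delta$ as a polynomial in the variables $x_t,y_t,v_l$. Its degree in each variable is at most $(N+1)(k-1)<b$, and each variable ranges over a block of size $b$. It therefore suffices to show that $D\Delta$ is not the zero polynomial.

For this, take indeterminates $\gamma,\eta_1,\dots,\eta_{k-1},\xi_1,\dots,\xi_L$ over $\F_q$ and substitute
\[
(x_t,y_t)=(\gamma\eta_t,\eta_t)\ \ (t\in[k-1]),\qquad (x_{k-1+e},y_{k-1+e})=(\xi_e,0)\ \ (e\in[L]),\qquad v_l=0\ \ (l\in[s]).
\]
Then $Z_{S_0}$ becomes $z^s$, and $D=\det(\eta_t^j)\prod_{j=1}^{k-1}(\gamma^j-1)\ne0$. For $u=z^d$ with $1\le d<k$, the solution of \eqref{eq:match} is $f=z^d/(1-\gamma^d)$. So \eqref{eq:phi} gives $\phi_e(z^d)=D\xi_e^d/(1-\gamma^d)$. After removing nonzero factors from the rows, $\Delta$ becomes
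\[
\det\left(\frac{\xi_e^{\,j}}{1-\gamma^{s+i+j}}\right)
=\sum_{(J_1,\dots,J_L)}\pm\prod_{e=1}^L\ \xi_e^{\sum_{j\in J_e}j}\,\det\left(\frac1{1-\gamma^{s+i}\gamma^{j}}\right)_{0\le i<M,\ j\in J_e}.
\]
This is the Laplace expansion, and the sum runs over ordered partitions of $\{0,\dots,N-1\}$ into sets of size $M$. Consider the partition with $J_e=\{(e-1)M,\dots,eM-1\}$. No other partition gives the same monomial in $\xi_1,\dots,\xi_L$, because the exponent of $\xi_1$ forces $J_1$, that of $\xi_2$ then forces $J_2$, and so on. The coefficient of this monomial is, up to sign, a product of Cauchy determinants. These are nonzero since the powers of $\gamma$ are distinct. Hence $D\Delta\neq0$.
\end{proof}

\begin{rmk}{\rm
Property (i) alone says nothing about the field. If the $\phi_e$ were evaluations at further points, no $u$ would meet its hypothesis. Property (ii) shows that the checks obtained by elimination are far from being evaluations.
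}\end{rmk}

\subsection{Two covering lemmas}

View the linear functionals on $\cP_m$ as syndromes for the parity-check matrix whose columns are the evaluations at points of $\F_q$. The Hamming bound rests on the fact that errors of weight at most $m/2$ have distinct syndromes. The next lemma says that errors of weight $m-c$ already produce most syndromes, if the field is small enough.

\begin{lemma}\label{lem:cover}
Let $c\ge1$ and $m\ge2c$, and fix $m-c$ disjoint subsets of $\F_q$ of size $b$. Let $\Gamma$ be the set of linear functionals on $\cP_m$ that vanish on $Z_T\cP_c$ for some set $T$ consisting of one point from each subset. Then
\[
1-|\Gamma|/q^m\le q^c\,2^{m-c}\,b^{-(m-2c)} .
\]
\end{lemma}

\begin{proof}
Choose a functional uniformly at random, and let $X$ be the number of sets $T$ for which it vanishes on $Z_T\cP_c$. Each of these events has probability $q^{-c}$, so $\mathbb EX=b^{m-c}q^{-c}$.

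If $T$ and $T'$ differ in at least $c$ of the subsets, then $|T\cup T'|\ge m$. In this case $Z_T\cP_c\cap Z_{T'}\cP_c=\{0\}$, and the two events are independent. The remaining pairs $(T,T')$ agree in more than $m-2c$ subsets. They form a fraction at most $2^{m-c}b^{-(m-2c)}$ of all pairs, and each has covariance at most $q^{-c}$. Chebyshev's inequality now gives
\[
\Pr[X=0]\le \frac{\operatorname{Var}X}{(\mathbb EX)^2}\le q^c\,2^{m-c}\,b^{-(m-2c)} .\qedhere
\]
\end{proof}

We must still make one of our own checks land in $\Gamma$. The following lemma does this using only a count. In any large enough family of matrices, the column spans of a suitable tall submatrix meet every dense set.

\begin{lemma}\label{lem:matrices}
Let $L=2^h$, let $h,\rho,M$ be positive integers, and assume $q\ge4M^2$. Suppose that $\cA\subseteq\F_q^{M\times L}$ satisfies
\begin{equation}\label{eq:many}
|\cA|>2^{ML}\,q^{4(M+\rho Lh)} .
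\end{equation}
Then there are nonempty sets $I\subseteq[M]$ and $J\subseteq[L]$ with $|I|=\rho|J|$ that have the following property. For every $\Gamma\subseteq\F_q^I$ of density at least $1/2$, there are $A\in\cA$ and a nonzero $\lambda\in\F_q^J$ with $A_{I,J}\lambda\in\Gamma$.
\end{lemma}

\begin{proof}
Read each matrix as a word, row by row. Lemma~\ref{lem:regular} gives a regular subset $\cA'$ of $\cA$. Write $d_{i,e}$ for its degree at the entry $(i,e)$. By \eqref{eq:many},
\begin{equation}\label{eq:degrees}
\prod_{i,e}d_{i,e}>q^{2(M+\rho Lh)} .
\end{equation}

The dyadic intervals of $[L]$ are the intervals obtained from it by repeated halving. Call a dyadic interval $J$ \emph{heavy for row $i$} if $\prod_{e\in J}d_{i,e}\ge q^2$, and let $n_i$ be the number of such intervals. The parent of a heavy interval is heavy. No singleton is heavy, since $d_{i,e}\le q$. It follows that the maximal dyadic intervals that are not heavy for row $i$ partition $[L]$, and that there are $n_i+1$ of them. Therefore $\prod_e d_{i,e}\le q^{2(n_i+1)}$, and \eqref{eq:degrees} yields
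\[
\sum_{i=1}^M n_i>\rho Lh .
\]
The dyadic intervals other than singletons have total length $Lh$. So one of them, say $J$, is heavy for more than $\rho|J|$ rows. Let $I$ consist of exactly $\rho|J|$ of these rows.

Generate a matrix $A\in\cA'$ one entry at a time. At an entry in $I\times J$, choose uniformly among the values that continue the current prefix within $\cA'$. At every other entry, take the first such value in a fixed ordering of $\F_q$. The rows of $A_{I,J}$ that precede row $i$ then determine all rows of $A$ that precede row $i$. Conditioned on them, row $i$ of $A_{I,J}$ is uniform on a set of size $\prod_{e\in J}d_{i,e}\ge q^2$.

Let $\lambda\in\F_q^J$ be uniform and independent of $A$. By Lemma~\ref{lem:hash}, the pair $(\lambda,A_{I,J}\lambda)$ is within statistical distance $M/(2\sqrt q)\le1/4$ of uniform. As $q\ge4$, we conclude that
\[
\Pr[\lambda\ne0\text{ and }A_{I,J}\lambda\in\Gamma]\ge\frac34\cdot\frac12-\frac14>0 .\qedhere
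\]
\end{proof}

\subsection{Proving the lower bound}

We now prove a version of Theorem~\ref{thm:intro-rs} with explicit constants, which we have not tried to optimize.

\begin{theorem}\label{thm:rs}
Let $E\ge2$ be a power of $2$, and suppose that
\[
\kappa=\min\{k,\,n/k^2\}\ge10^4E^3\log(16E).
\]
Then every optimal $[n,k]_q$ RS code has $q>\lfloor n/(4k)\rfloor^E\ge n^{E/2}$.
\end{theorem}

\begin{proof}
Put
\[
L=16E,\qquad h=\log L,\qquad M=65E^2h,\qquad \rho=4E,
\]
and define $N,s,b$ as in Section~\ref{sec:elim}. Then $N=1040E^3h$, so $\kappa\ge8(N+1)$. Hence $k>N+M$ and $b\ge n/(8k)\ge\kappa k/8\ge(N+1)k$, which verifies \eqref{eq:room}. Since $n\ge\kappa k^2\ge64k^2$, we also have $b\ge\sqrt n\geq 4$ and $q\ge n\ge4M^2$. We assume that $q\le b^E$ and show that the code is not optimal.

Take $\phi_1,\dots,\phi_L$ and $S_0$ from Lemma~\ref{lem:elim}. There are at least $k+M-s=N+2M$ root blocks that do not meet $S_0$. From $M$ of them pick points $r_1,\dots,r_M$, one in each. Reserve another $N$ blocks for a set $S$, and another $M$ blocks for a set $T$.

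\medskip\noindent{\it Step 1: many matrices.}
The polynomials $w_i=\prod_{j\in[M]\setminus\{i\}}(z-r_j)$, for $i\in[M]$, form a basis of $\cP_M$. For each set $S$ with one point in each of its $N$ reserved blocks, define an $M\times L$ matrix $A(S)$ by
\[
A(S)_{i,e}=\phi_e(Z_{S_0}Z_Sw_i).
\]
The argument of $\phi_e$ has degree $s+N+M-1=k-1$, so this is well defined. If $A(S)=A(S')$, then Lemma~\ref{lem:elim}(ii) applies to $F=Z_S-Z_{S'}\in\cP_N$ and gives $S=S'$. We thus obtain a family $\cA$ of $b^{ML}$ distinct matrices.

Our choice of parameters gives $4EM=ML/4$ and $4E\rho Lh<ML/4$. Consequently
\[
|\cA|/2^{ML}\ge b^{ML/2}>b^{4E(M+\rho Lh)}\ge q^{4(M+\rho Lh)} .
\]
Let $I$ and $J$ be the sets given by Lemma~\ref{lem:matrices}. Put $c=|J|$ and $m=|I|=4Ec$, so that $m\le M$.

\medskip\noindent{\it Step 2: a dense set of syndromes.}
Apply Lemma~\ref{lem:cover} to $m-c$ of the blocks reserved for $T$. Since $2^{m-c}\le b^{m/2}/2$, the fraction of functionals on $\cP_m$ outside $\Gamma$ is at most
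\[
\tfrac12\,b^{Ec+m/2-(m-2c)}=\tfrac12\,b^{(2-E)c}\le\tfrac12 .
\]
Let $R=\{r_j:j\in[M]\setminus I\}$. The polynomials $w_i/Z_R$, for $i\in I$, form a basis of $\cP_m$. Identify each functional on $\cP_m$ with its vector of values on this basis. Then $\Gamma$ becomes a subset of $\F_q^I$ of density at least $1/2$, which does not depend on $S$. Under the same identification, $A(S)_{I,J}\lambda$ is the functional
\[
g\longmapsto\sum_{e\in J}\lambda_e\,\phi_e(Z_{S_0}Z_SZ_R\,g).
\]

\medskip\noindent{\it Step 3: a long common subsequence.}
By Lemma~\ref{lem:matrices}, this functional belongs to $\Gamma$ for some $S$ and some $\lambda\ne0$. That is, for some $T$, the polynomial $Q=Z_{S_0}Z_SZ_RZ_T$ satisfies
\[
\sum_{e\in J}\lambda_e\,\phi_e(Qw)=0\qquad\text{for all }w\in\cP_c .
\]
The linear map $w\mapsto(\phi_e(Qw))_{e\in J}$ between $c$-dimensional spaces is therefore not onto. Let $w\ne0$ lie in its kernel, and put $u=Qw$.

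The polynomial $Q$ has $s+N+(M-m)+(m-c)=k-c$ roots, and they lie in distinct root blocks. So $u$ is a nonzero element of $\cP_k$ with at least $k-c$ distinct roots in the root blocks, and $\phi_e(u)=0$ for all $e\in J$. By Lemma~\ref{lem:elim}(i), the code is not optimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-rs}]
If $\kappa$ is below a sufficiently large absolute constant, the bound follows from $q\ge n$ by taking $c_0$ small. Otherwise, apply Theorem~\ref{thm:rs} with the largest admissible $E$, which is $\Omega((\kappa/\log\kappa)^{1/3})$.
\end{proof}

\begin{rmk}{\rm
The proof shows where the cube root comes from. To rule out $q\le b^E$, we use about $E$ checks. Lemma~\ref{lem:cover} then needs a syndrome space of dimension about $E^2$, and we spend one root of $u$ on each of the roughly $E^3$ entries of $A(S)$. The restriction $k=o(\sqrt n)$ comes from Lemma~\ref{lem:elim}, where the block size must exceed the degree of $D\Delta$.
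}\end{rmk}

\section{Linear Codes that Withstand Permutations}\label{sec:perm}

Once the symbols may be permuted, matched positions can close up into cycles. Summing the matching equations around a cycle cancels one codeword, so each cycle plays the part of a recovery group in~\cite{GXY18}. This makes the elimination local, and no covering argument is needed.

Let $C$ be an $[n,k]_q$ linear code. A \emph{matching} is a set $\cM\subseteq[n]\times[n]$ whose pairs have distinct first coordinates and distinct second coordinates. We call $\cM$ \emph{confusing} if there are distinct $f,f'\in C$ with $f_x=f'_y$ for all $(x,y)\in\cM$. If $C$ can be decoded after a permutation and $n-2k+1$ deletions, then
\begin{equation}\label{eq:robust}
\text{every confusing matching has at most }2k-2\text{ pairs.}
\end{equation}
For a matching $\cM$, define the subcode
\[
K(\cM)=\{f\in C: f_x=f_y\text{ for all }(x,y)\in\cM\}.
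\]
We first observe that all but one of its dimensions can be traded for additional pairs.

\begin{lemma}\label{lem:extend}
Suppose that $n\ge6k$ and that $C$ satisfies \eqref{eq:robust}. Then $|\cM|+\dim K(\cM)\le2k-1$ for every confusing matching $\cM$.
\end{lemma}

\begin{proof}
Take a counterexample $\cM$ with as many pairs as possible. By \eqref{eq:robust} we have $|\cM|\le2k-2$, and so $\dim K(\cM)\ge2$. The set $U$ of positions that occur in no pair of $\cM$ has size at least $n-(4k-4)\ge2k-1$.

If every word of $K(\cM)$ were constant on $U$, some nonzero codeword would vanish on $U$. Comparing it with the zero codeword would make $\{(x,x):x\in U\}$ confusing, contrary to \eqref{eq:robust}. Hence there are $g\in K(\cM)$ and $x,y\in U$ with $g_x\ne g_y$.

Let $f,f'$ show that $\cM$ is confusing. For every $\tau\in\F_q$, the pair $f+\tau g,\ f'+\tau g$ shows this too, and one value of $\tau$ gives $f_x+\tau g_x=f'_y+\tau g_y$. Thus $\cM'=\cM\cup\{(x,y)\}$ is confusing. Since $\dim K(\cM')=\dim K(\cM)-1$, it is a larger counterexample, which is a contradiction.
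\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-perm}]
We first check that $C$ is MDS. If a nonzero codeword vanished on a set $S$ of $k$ positions, then $\cM=\{(x,x):x\in S\}$ would be confusing with $K(\cM)=C$. This contradicts Lemma~\ref{lem:extend}. So a codeword can be prescribed arbitrarily on any $k$ positions.

Fix a set $S$ of $k-2$ positions, and let $V$ be the two-dimensional space of codewords that vanish on $S$. Each set $X\subseteq[n]\setminus S$ of size $\lfloor k/2\rfloor$ defines a linear functional $u\mapsto\sum_{x\in X}u_x$ on $V$. We claim that these functionals are distinct. Since $V$ has only $q^2$ linear functionals, the claim gives
\[
q^2\ge\binom{n-k+2}{\lfloor k/2\rfloor}\ge(n/k)^{\lfloor k/2\rfloor},
\]
as required.

Suppose that two different sets define the same functional. Removing their common elements, we obtain disjoint nonempty sets $X_1$ and $X_2$ that define the same functional and satisfy $|X_1|+|X_2|\le k$. This functional has a nonzero vector $u\in V$ in its kernel, so
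\begin{equation}\label{eq:zerosum}
\sum_{x\in X_1}u_x=\sum_{x\in X_2}u_x=0 .
\end{equation}
Let $\pi$ be a permutation of $X_1\cup X_2$ whose two cycles are $X_1$ and $X_2$. By \eqref{eq:zerosum}, the equations
\[
f_{\pi(x)}=f_x+u_{\pi(x)}\qquad(x\in X_1\cup X_2)
\]
are consistent around both cycles. They involve at most $k$ positions, so some $f\in C$ satisfies them. The codewords $f$ and $f'=f-u$ then show that
\[
\cM=\{(x,x):x\in S\}\cup\{(x,\pi(x)):x\in X_1\cup X_2\}
\]
is confusing. This matching has $k-2+|X_1|+|X_2|$ pairs. The subcode $K(\cM)$ consists of the codewords that are constant on $X_1$ and on $X_2$, so its dimension is at least $k-(|X_1|+|X_2|-2)$. Therefore $|\cM|+\dim K(\cM)\ge2k$. This contradicts Lemma~\ref{lem:extend} and proves the claim.
\end{proof}

\begin{rmk}{\rm
An order-preserving matching has no cycle of length greater than one. This is why the proof above does not apply to ordinary insdels, and why the checks in Lemma~\ref{lem:elim} each involve $k$ matched pairs.
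}\end{rmk}

\end{document}
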